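\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmq}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Large deviations for the electron gas at positive temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
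\maketitle

\begin{abstract}
We prove a full large deviation principle for the macroscopic density of the three-dimensional electron gas, with Fermi statistics, at every density and every positive temperature. In a periodic box of side $L$ the speed is $L^5$, and the rate function is the least action of a pressureless Euler--Poisson flow in imaginary time. The same action governs the modulus of the density matrix off the diagonal, so the cancellations caused by antisymmetry do not affect the leading exponential order. The lower bound uses logarithmic convexity in place of a positive path measure. As an application, we find the exact exponential rate of the probability that a macroscopic ball contains a prescribed number of electrons, including none.
\end{abstract}

\vspace{1cm}
\noindent{\Large\textbf{Introduction}}
\medskip

The subject of this paper is the probability that an electron gas in thermal equilibrium displays a macroscopic imbalance of charge.

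For the classical one-component plasma, this question was studied by Jancovici, Lebowitz and Manificat in [JLM]. Their electrostatic arguments predict that in dimension three a ball of radius $R$ carries a charge proportional to its volume with probability $\exp(-cR^5)$. The exponent is the inverse temperature times the least electrostatic energy compatible with that charge. Rigorous results for classical Coulomb gases include exact rates for the Ginibre ensemble [Sh], large deviation principles for the empirical measure [CGZ], and the local estimates of [AS] and [T]. The survey [GL] describes this circle of problems.

Much less is known about quantum gases. Large deviations of the particle number, at a speed given by the volume, were obtained for ideal gases in [LLS] and for dilute gases with short-range forces in [GLM]. For Coulomb forces, the closest work is [HJJ]. It proves a process-level principle, again at volume order, for a quasi-one-dimensional jellium with smeared charges and Maxwell--Boltzmann statistics. Its authors point out the obstacle to treating electrons as fermions: the Feynman--Kac formula then gives a signed measure, and the reflection principle that removes the signs (see [JJ]) is only available on the line.

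In the physics literature, rare density fluctuations of quantum fluids are computed by solving hydrodynamic equations in imaginary time; see [A] and [AK]. This identifies a candidate for the dominant contribution to the path integral. For fermions, it does not tell us whether that contribution survives the sum over signed permutations.

We show that for the electron gas it does. Our main result is a large deviation principle, with matching bounds at all profiles, for the squared modulus of the fermionic density matrix. It implies a large deviation principle for the density in the Gibbs state. There is no smallness assumption on the density, the temperature or the deviation, and the Coulomb potential is not regularized. The rate function is built from the action that Loeper studied in [L] for a problem in cosmology. To our knowledge, these results are new for interacting fermions in dimension greater than one.

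The upper bound follows from the exponential weights of Davies [D]. For the lower bound we use the logarithmic convexity method of Agmon and Nirenberg [AN], with a conjugated generator split into symmetric and antisymmetric parts as in [EKPV]. Related Carleman estimates give lower bounds on tunnelling in fixed dimension in [DM]. Here the dimension diverges. With the right weight, the symmetric part is a modulated energy of the type used by Serfaty [S] and by Golse and Paul [GP] for mean-field limits in real time, and this yields constants that do not depend on the number of particles. The remaining difficulty is that the optimal flow may contain vacuum and is not known to be Lipschitz. We overcome it by changing the weight many times, at a controlled cost.

As an application, we obtain a quantum version of the $R^5$ law of [JLM], with its exact dependence on the temperature. Throughout the paper, the deviations take place on the scale of the box; we do not take the infinite volume limit first.

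\tableofcontents

\vspace{1cm}
\noindent{\Large\textbf{Notations}}

\begin{itemize}
\item $\T=\R^3/\mathbb{Z}^3$. For $x\in\T$, $|x|$ is the distance to $0$, and $B_r=\{|x|<r\}$.
\item $\cP$ is the compact space of probability measures on $\T$, with the weak topology. We identify a measure with its density when it has one. $W_\infty$ is the $L^\infty$ Wasserstein distance.
\item For $x\in\T^N$, $\mu_x=\frac1N\sum_i\delta_{x_i}$.
\item $p_s$ is the kernel of $e^{s\Delta}$ on $\T$. The Coulomb kernel is $g=\int_0^\infty(p_s-1)\,ds$, so that $-\Delta g=\delta_0-1$. We set $g_\eps=g*p_{\eps^2}$.
\item For a function $\phi$ on $\T$, $E_\phi$ is the operator of multiplication by $\exp(h^{-1}\sum_i\phi(x_i))$. The parameter $h$ is introduced in Section 1.1.
\item $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm.
\item A function $u$ is $k$-semiconvex if $D^2u\geq-k$, and $k$-semiconcave if $D^2u\leq k$, in the sense of distributions.
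\item $c$ and $C$ denote positive constants whose values may vary.
\end{itemize}

\section{Framework and Method}

\subsection{The electron gas}

Let $\mathcal H_N$ be the space of antisymmetric square integrable functions of $N$ particles, each with a position in $\T$ and a spin in a fixed finite set. We consider
\begin{equation}
H=K+V,\qquad K=-\frac{h^2}{2}\sum_{i=1}^N\Delta_{x_i},\qquad V=\frac1N\sum_{i<j}g(x_i-x_j),
\end{equation}
where $h=h_N>0$ satisfies
\begin{equation}\label{scaling}
hN^{1/3}\longrightarrow0.
\end{equation}
By Hardy's inequality, $H$ is self-adjoint on the functions of $\mathcal H_N$ of Sobolev class $H^2$. We write $T_t=e^{-tH/h}$. Fix $\tau>0$ and let $Z=\Tr T_{2\tau}=\|T_\tau\|_{\HS}^2$. The law $\mathbb P_N$ of the positions in the Gibbs state is given, for symmetric sets $A\subset\T^N$, by
\begin{equation}\label{gibbs}
\mathbb P_N(A)=Z^{-1}\Tr(1_AT_{2\tau})=Z^{-1}\|T_\tau1_A\|_{\HS}^2 .
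\end{equation}

This setting contains the usual thermodynamic limit. Take $N=nL^3$ electrons of mass $m_e$ and charge $e$ in a periodic box of side $L$, with a uniform neutralizing background, at inverse temperature $\beta$. Let $\omega=(4\pi ne^2/m_e)^{1/2}$ be the plasma frequency. After rescaling the box to $\T$, the Hamiltonian is $m_e\omega^2L^2H$ up to an additive constant, and the Gibbs state is the one above, with
\begin{equation}\label{units}
h=\frac{\hbar}{m_e\omega L^2},\qquad \tau=\frac{\beta\hbar\omega}{2},\qquad \frac Nh=\frac{n\,m_e\omega}{\hbar}\,L^5 .
\end{equation}
For fixed $n$ and $\beta$, $h$ is of order $N^{-2/3}$, so (\ref{scaling}) holds.

We also study the density matrix off the diagonal. Let $k$ be the integral kernel of $T_\tau$ composed with the projection onto $\mathcal H_N$, and define a probability measure on $\T^N\times\T^N$ by
$$\mathbb Q_N(dx,dy)=Z^{-1}\sum_{\text{spins}}|k(y,x)|^2\,dx\,dy .$$
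Both its marginals are $\mathbb P_N$. For bounded symmetric real functions $a$ and $b$,
\begin{equation}\label{hsform}
\int a(x)^2b(y)^2\,d\mathbb Q_N=Z^{-1}\|b\,T_\tau a\|_{\HS}^2 .
\end{equation}

\subsection{An action for flows of measures}

For $\rho\in\cP$, set $\cE(\rho)=\frac12\iint g(x-y)\,d\rho\,d\rho$, and define $\cE_\eps$ in the same way with $g_\eps$. In Fourier variables one sees that these functionals are nonnegative, convex and lower semicontinuous, that $\cE$ is strictly convex where it is finite, and that $\cE_\eps\uparrow\cE$ as $\eps\downarrow0$.

\begin{defn}
Let $P$ be a probability measure on $C([0,\tau];\T)$, with time marginals $\rho_t$. Its action is
$$\cA(P)=\int\!\!\int_0^\tau\frac12|\dot\gamma_t|^2\,dt\,P(d\gamma)+\int_0^\tau\cE(\rho_t)\,dt ,$$
the first term being infinite unless $P$ is carried by $H^1$ paths. For $m_0,m_1,m\in\cP$ and $f\in C(\T)$, we set
\begin{gather*}
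\mathcal C(m_0,m_1)=\inf\{\cA(P):\rho_0=m_0,\ \rho_\tau=m_1\},\qquad I(m)=2\inf\{\cA(P):\rho_0=m\},\\
\Lambda(m,f)=\sup\Big\{\int f\,d\rho_\tau-\cA(P):\rho_0=m\Big\}.
\end{gather*}
We write $\cA_\eps$ and $\Lambda_\eps$ when $\cE$ is replaced by $\cE_\eps$.
\end{defn}

The cost $\mathcal C$ is the Lagrangian form of the one in [L]. Its minimizers solve the pressureless Euler--Poisson system with an attractive force, which is the repulsive system in imaginary time. We only need the following elementary facts.

\begin{lem}\label{action}
(i) $\cA$ and $\cA_\eps$ are convex and have compact sublevel sets. Hence $\mathcal C$ and $I$ are convex and lower semicontinuous, the extrema above are attained, and $\Lambda_\eps\downarrow\Lambda$.

(ii) Translating the paths by an independent random vector, constant in time, does not increase $\cA$.

(iii) $I$ is bounded on $\cP$. In particular $\Lambda$ is finite.

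(iv) For continuous $f_0,f_1$, the function $\int f_0\,dm_0+\int f_1\,dm_1-\mathcal C(m_0,m_1)$ has a unique maximizer on $\cP^2$.
\end{lem}

\begin{proof}
A bound on the kinetic term gives tightness, and all the terms are convex and lower semicontinuous. Since $\cA_\eps\uparrow\cA$, compactness gives the convergence of the maxima. This proves (i). Part (ii) follows from the convexity and translation invariance of $\cA$.

For (iii), take $\gamma_t=x+(t/\tau)^{2/3}z$, with $x\sim m$ and $z$ independent and uniform in $B_{1/4}$. The kinetic energy and $\cE(\rho_t)$ are both $O(t^{-2/3})$, uniformly in $m$.

For (iv), take two optimal measures on paths and consider their average. By strict convexity of $\cE$, they have the same marginals at almost every time. By continuity, this is also true at times $0$ and $\tau$.
\end{proof}

\subsection{Large deviations for the density matrix}

Recall that random variables $\xi_N$ satisfy a large deviation principle with speed $a_N$ and lower semicontinuous rate function $\mathcal I$ if
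$$-\inf_{A^\circ}\mathcal I\leq\liminf a_N^{-1}\log\mathbb P(\xi_N\in A)\leq\limsup a_N^{-1}\log\mathbb P(\xi_N\in A)\leq-\inf_{\bar A}\mathcal I$$
for every Borel set $A$. Our main result is the following.

\begin{thm}\label{main}
Let $\tau>0$ and assume (\ref{scaling}). Under $\mathbb Q_N$, the pair $(\mu_x,\mu_y)$ satisfies a large deviation principle on $\cP^2$ with speed $N/h$ and rate function $2\,\mathcal C$. Moreover, $\frac hN\log Z\to0$.
\end{thm}

The contraction principle then gives the result for the Gibbs state.

\begin{cor}\label{cor}
Under $\mathbb P_N$, the empirical measure $\mu_x$ satisfies a large deviation principle on $\cP$ with speed $N/h$ and rate function $I$.
\end{cor}

\begin{rmq}
Antisymmetry enters the proof only through the choice of one Slater determinant. The statements therefore also hold for bosons and for distinguishable particles, with the same rate functions. The point of the proof is that its lower bound does not use the positivity available in those two cases.
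\end{rmq}

\begin{rmq}
The classical rate function is a multiple of $\cE$, which is infinite at a Dirac mass. By Lemma \ref{action}, the quantum rate function is bounded.
\end{rmq}

\subsection{Some questions}

\begin{itemize}
\item Do the asymptotics of Section 3 persist if the box becomes infinite before the ball does? This would require local estimates for the quantum gas comparable to those of [AS].
\item Does the analogue of Corollary \ref{cor} hold, at all profiles, for an individual low-lying eigenfunction? Our lower bound uses the freedom, offered by the trace, to choose the initial state.
\item What happens with short-range forces, or when $hN^{1/3}$ is of order one? The Fermi pressure is then not negligible, and we expect the rate function to depend on the statistics.
\end{itemize}

\section{Proof of Theorem \ref{main}}

We first study a regularized variational problem and the two solutions of the Hamilton--Jacobi equation attached to it. Used as exponential weights, they give the upper bound. We then construct smooth weights on short time intervals, and prove a differential inequality on each interval. Chaining these inequalities gives the lower bound.

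\subsection{The regularized problem}

Fix $m\in\cP$, $f\in C^\infty(\T)$, $\eps\in(0,1/2)$ and $\sigma\in[0,1]$. Let $\Lambda_\eps^\sigma(m,f)$ be defined as $\Lambda_\eps(m,f)$, but on the time interval $[-\sigma,\tau]$, with $\rho_{-\sigma}=m$. The extra time $\sigma$ will provide regularity at time $0$. A linear change of time multiplies the action by at most $1+\sigma/\tau$, and $\cA_\eps\leq\cA$. Hence
\begin{equation}\label{dilate}
\Lambda_\eps^\sigma(m,f)\geq\Lambda(m,f)-C\sigma ,
\end{equation}
with $C$ independent of $\eps$ and $\sigma$.

Let $P$ be a maximizer for $\Lambda^\sigma_\eps(m,f)$, let $\Gamma$ be its support, and let $\rho_t$ be its marginals. Define
\begin{gather*}
U_t=g_\eps*\rho_t,\qquad \cL_{s,t}(\gamma)=\int_s^t\Big(\frac12|\dot\gamma_r|^2+U_r(\gamma_r)\Big)dr,\\
\phi_t^+(x)=\sup_{\gamma_t=x}\big\{f(\gamma_\tau)-\cL_{t,\tau}(\gamma)\big\},\qquad
\phi_t^-(x)=\inf_{\gamma_t=x}\big\{\phi^+_{-\sigma}(\gamma_{-\sigma})+\cL_{-\sigma,t}(\gamma)\big\}.
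\end{gather*}
The potential $U$ is continuous in time and smooth in space. By dynamic programming, $\phi^+\leq\phi^-$, and both functions are Lipschitz and solve
\begin{equation}\label{hj}
\partial_t\phi+\tfrac12|\nabla\phi|^2=U
\end{equation}
almost everywhere. We call a path on $[-\sigma,\tau]$ \emph{optimal} if it attains the supremum defining $\phi^+_{-\sigma}(\gamma_{-\sigma})$. An optimal path satisfies $\ddot\gamma=\nabla U_t(\gamma)$ and $\dot\gamma_\tau=\nabla f(\gamma_\tau)$. It also attains the extrema defining $\phi_t^\pm(\gamma_t)$, and $\phi_t^+(\gamma_t)=\phi_t^-(\gamma_t)$ for all $t$.

\begin{lem}\label{nash}
Every path of $\Gamma$ is optimal, and
\begin{equation}\label{value}
\int\phi_0^+\,d\rho_0+\int_0^\tau\cE_\eps(\rho_t)\,dt=\int f\,d\rho_\tau-\cA_\eps(P|_{[0,\tau]})\geq\Lambda^\sigma_\eps(m,f),
\end{equation}
with equality if $\sigma=0$.
\end{lem}

\begin{proof}
By measurable selection, there is a measure $P'$ with initial law $m$ that is carried by optimal paths. Differentiating the maximized functional along the segment from $P$ to $P'$ gives
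$$\int\big(f(\gamma_\tau)-\cL_{-\sigma,\tau}(\gamma)\big)\,dP\geq\int\phi^+_{-\sigma}\,dm .$$
So $P$-almost every path is optimal, and the set of optimal paths is closed. To get (\ref{value}), integrate $\phi_0^+(\gamma_0)=f(\gamma_\tau)-\cL_{0,\tau}(\gamma)$ against $P$, use $\int U_t\,d\rho_t=2\cE_\eps(\rho_t)$, and note that the action on $[-\sigma,0]$ is nonnegative.
\end{proof}

The next lemma combines two familiar ideas: density bounds from one-sided second derivative bounds, as in [L] and [C], and the Lipschitz graph property of minimizing trajectories [M]. What matters to us is the square root in the definition of $\lambda$.

\begin{lem}\label{reg}
Assume that $m$ has a bounded density and that $\sigma>0$. There is a constant $C$, depending only on $\|m\|_\infty$, $f$ and $\tau$, such that $\rho_t\leq C$, and $|\dot\gamma_t|\leq C$ for $\gamma\in\Gamma$. Set
$$\lambda=C\sqrt{\log(1/\eps)} .$$
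If $\eps$ is small enough, then for all $t\in[0,\tau]$ we have $|D^2U_t|\leq\lambda^2$, $\phi_t^+$ is $\lambda$-semiconvex, and $\phi_t^-$ is $\lambda$-semiconcave. Moreover, for $\gamma\in\Gamma$ and $z\in\R^3$,
\begin{equation}\label{jet}
\big|\phi_t^\pm(\gamma_t+z)-\phi_t^-(\gamma_t)-\dot\gamma_t\cdot z\big|\leq\tfrac\lambda2|z|^2 .
\end{equation}
\end{lem}

\begin{proof}
We have $\Delta U_t=1-p_{\eps^2}*\rho_t\leq1$. Writing paths as $x+\omega$ with $\omega_t=0$ exhibits $\phi_t^+$ as a supremum of smooth functions of $x$ whose Laplacians are at least $-C_0$, where $C_0=\|\Delta f\|_\infty+\tau+1$. Hence $\Delta\phi_t^+\geq-C_0$.

Let $\phi^\kappa_t=\phi^+_t*p_\kappa$, and let $P^\kappa$ be the law of the solution of $\dot\gamma=\nabla\phi^\kappa_t(\gamma)$ with $\gamma_{-\sigma}\sim m$. Its marginals are bounded by $M=\|m\|_\infty e^{C_0(\tau+1)}$. Along these paths,
$$\phi^\kappa_\tau(\gamma_\tau)-\phi^\kappa_{-\sigma}(\gamma_{-\sigma})-\cL_{-\sigma,\tau}(\gamma)=\int_{-\sigma}^\tau\Big(\partial_t\phi^\kappa+\frac12|\nabla\phi^\kappa|^2-U\Big)(t,\gamma_t)\,dt .$$
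The function in parentheses tends to $0$ in $L^1(dt\,dx)$ as $\kappa\to0$, so the expectation of the right side tends to $0$. The paths are uniformly Lipschitz. By lower semicontinuity of $\cL$, any limit point $P'$ of $P^\kappa$ is carried by optimal paths.

At a point where $\phi^+_{-\sigma}$ is differentiable, the initial velocity of an optimal path equals the gradient, so the optimal path is unique. This covers $m$-almost every point. Therefore $P'=P$ and $\rho_t\leq M$.

It follows that $|\nabla U_t|\leq M\|\nabla g\|_{L^1}$, which bounds the velocities. Also
$$|D^2U_t|\leq M\int_{\eps^2}^\infty\|D^2p_s\|_{L^1}\,ds\leq CM\log(1/\eps)=:\lambda_0^2 .$$
Take $\eps$ so small that $\lambda_0\geq\max(\|D^2f\|_\infty,1/\sigma)$. Let $\gamma$ attain the extremum defining $\phi^\pm_t(x)$, and compare it with $\gamma_r+(1-\lambda_0|r-t|)_+\,z$. The first variation is $\dot\gamma_t\cdot z$. The remainders coming from the kinetic term, from $U$ and from $f$ are each at most $\frac12\lambda_0|z|^2$. So, with $\lambda=3\lambda_0$,
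$$\phi_t^+(x+z)\geq\phi_t^+(x)+\dot\gamma_t\cdot z-\tfrac\lambda2|z|^2,\qquad \phi_t^-(x+z)\leq\phi_t^-(x)+\dot\gamma_t\cdot z+\tfrac\lambda2|z|^2 ,$$
where in each inequality $\gamma$ is the corresponding extremal path. This proves the semiconvexity and the semiconcavity. A path of $\Gamma$ is extremal for both problems, and (\ref{jet}) follows from $\phi^+\leq\phi^-$.
\end{proof}

\subsection{The upper bound}

Since $g\geq g_\eps-\eps^2$ and $\cE_\eps$ is convex,
\begin{equation}\label{stab}
\frac{V(x)}N\geq\cE_\eps(\mu_x)-r_N\geq\int U_t\,d\mu_x-\cE_\eps(\rho_t)-r_N,\qquad r_N=\frac{\eps^2}2+\frac{g_\eps(0)}{2N}.
\end{equation}
As $\eps$ is arbitrary, the first inequality shows that $V\geq-o(N)$.

\begin{lem}\label{davies}
If $\phi$ is a Lipschitz function that solves (\ref{hj}) almost everywhere, then for $t\in[0,\tau]$,
$$\frac hN\log\|E_{\phi_t}T_tE_{-\phi_0}\|\leq\int_0^t\cE_\eps(\rho_s)\,ds+\tau r_N .$$
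\end{lem}

\begin{proof}
Let $u_t=E_{\phi_t}T_t\chi$. An integration by parts gives, for almost every $t$,
$$\frac h2\frac d{dt}\|u_t\|^2=\Big\langle u_t,\Big(\sum_i\big(\partial_t\phi+\tfrac12|\nabla\phi|^2\big)(x_i)-K-V\Big)u_t\Big\rangle .$$
By (\ref{hj}), (\ref{stab}) and $K\geq0$, this is at most $N(\cE_\eps(\rho_t)+r_N)\|u_t\|^2$.
\end{proof}

\begin{prop}\label{upper}
Let $m\in\cP$, $f\in C^\infty(\T)$ and $\alpha>0$. There is an open neighborhood $O$ of $m$ such that
$$\limsup\frac hN\log\|E_fT_\tau1_{\{\mu_x\in O\}}\|_{\HS}\leq\Lambda(m,f)+\alpha .$$
\end{prop}

\begin{proof}
We first bound $\|E_fT_\kappa E_{-f}\|_{\HS}$ for $0<\kappa<\tau$. This norm can only increase if we drop the antisymmetry. Without it, the kernel of $T_\kappa$ is nonnegative and at most $e^{o(N/h)}\prod_ip_{\kappa h/2}(x_i-y_i)$, because $V\geq-o(N)$. The Gaussian bound on $p_s$ gives
$$\int_\T p_{\kappa h/2}(z)^2\,e^{2\|\nabla f\|_\infty|z|/h}\,dz\leq C(\kappa h)^{-3}e^{C_f\kappa/h} .$$
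Since $h\log h\to0$, we get $\limsup\frac hN\log\|E_fT_\kappa E_{-f}\|_{\HS}\leq C_f\kappa$.

Now take $\sigma=0$, and $\eps$ such that $\Lambda_\eps(m,f)+\tau\eps^2\leq\Lambda(m,f)+\alpha/2$. Write $\phi=\phi^+$, and let $O$ be the set of $m'$ with $\int\phi_0\,dm'<\int\phi_0\,dm+\alpha/2$. We factor
$$E_fT_\tau1_{\{\mu_x\in O\}}=(E_fT_\kappa E_{-f})\;E_{f-\phi_{\tau-\kappa}}\;(E_{\phi_{\tau-\kappa}}T_{\tau-\kappa}E_{-\phi_0})\;(E_{\phi_0}1_{\{\mu_x\in O\}}).$$
Use the Hilbert--Schmidt norm for the first factor and the operator norm for the others. As $\phi$ is Lipschitz and $\phi_\tau=f$, we have $\|f-\phi_{\tau-\kappa}\|_\infty=O(\kappa)$. Lemma \ref{davies} and (\ref{value}) give the result when $\kappa\to0$.
\end{proof}

\subsection{Some technical estimates}

For a probability density $\nu$ and a configuration $x$ of distinct points, the modulated energy is
$$F(x,\nu)=\frac12\iint_{y\neq z}g(y-z)\,d(\mu_x-\nu)^{\otimes2}=\frac{V(x)}N-\int g*\nu\,d\mu_x+\cE(\nu).$$
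The next lemma is the commutator estimate of [S]; see also [NRS]. We include a proof on the torus, using a splitting by the heat kernel (as in [WZ], for instance).

\begin{lem}\label{comm}
Let $\nu\leq M$, and let $v$ be a smooth vector field on $\T$. With an absolute constant $C$, we have $F(x,\nu)+CMN^{-2/3}\geq0$ and
$$\Big|\iint_{y\neq z}(v(y)-v(z))\cdot\nabla g(y-z)\,d(\mu_x-\nu)^{\otimes2}\Big|\leq C\|Dv\|_\infty\big(F(x,\nu)+CMN^{-2/3}\big).$$
\end{lem}

\begin{proof}
Let $\kappa=N^{-1/3}$, $\omega=\mu_x-\nu$ and $G_s=\int_0^sp_t\,dt$, so that $g=G_s-s+g*p_s$. Set
$$X_s=\frac1{N^2}\sum_{i\neq j}G_s(x_i-x_j)\geq0,\qquad Y_s=\iint(g*p_s)(y-z)\,d\omega\,d\omega\geq0 .$$
We have $\int G_s=s$ and $(g*p_s)(0)\leq Cs^{-1/2}$. Hence
\begin{equation}\label{split}
2F(x,\nu)=X_s+Y_s+O(M\kappa^2)\qquad\text{for }\kappa^2\leq s\leq8\kappa^2,
\end{equation}
which gives the first claim.

For the second, assume $\|Dv\|_\infty=1$ and split $g$ at $s=2\kappa^2$. The Gaussian bound $|z||\nabla p_t(z)|\leq Cp_{2t}(z)$ gives $|z||\nabla G_s(z)|\leq CG_{2s}(z)$. So $G_s$ contributes at most $C(X_{2s}+M\kappa^2)$.

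Let $p=p_{\kappa^2}$ and $\psi=g*p*\omega$, so that $-\Delta\psi=p*\omega$ and $\|\nabla\psi\|_2^2=Y_s$. The contribution of $g*p_s$ is $2\int\nabla\psi\cdot p*(v\omega)$. We write $p*(v\omega)=-v\Delta\psi+\mathsf e$, where $|\mathsf e|\leq C\kappa\,p_{2\kappa^2}*(\mu_x+\nu)$. On the one hand,
$$\Big|\int\Delta\psi\;v\cdot\nabla\psi\Big|=\Big|\int Dv:\Big(\nabla\psi\otimes\nabla\psi-\frac12|\nabla\psi|^2\mathrm{Id}\Big)\Big|\leq CY_s .$$
On the other hand, $\kappa^2p_{4\kappa^2}\leq CG_{8\kappa^2}$ and $\kappa^2p_{4\kappa^2}(0)/N\leq C\kappa^2$, so $\|\mathsf e\|_2^2\leq C(X_{8\kappa^2}+M\kappa^2)$. We conclude with the Cauchy--Schwarz inequality and (\ref{split}).
\end{proof}

Until the end of Section 2.4, we are in the setting of Lemma \ref{reg}. Constants may depend on $m$, $f$ and $\tau$, but not on $\eps$, $\sigma$ or $N$. We take $\eps$ small, and then $N$ large depending on $\eps$. We set
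$$\eta=\sqrt\eps,\qquad d_t(x)=\inf_{\gamma\in\Gamma}|x-\gamma_t| .$$
Any error of the form $C\lambda\eps$ is much smaller than $\eta$. By (\ref{jet}),
\begin{equation}\label{gap}
\phi_t^--\lambda d_t^2\leq\phi_t^+\leq\phi_t^- .
\end{equation}

Lemma \ref{comm} requires two-sided bounds on the Hessian of the weight, which $\phi^\pm$ do not have. We therefore construct better weights on short intervals. We use Ilmanen's lemma, in the following form [B]: \emph{if $u\leq u'$ on $\T$, with $u$ $k$-semiconvex and $u'$ $k$-semiconcave, then there is a $C^{1,1}$ function $w$ with $u\leq w\leq u'$ and $|D^2w|\leq Ck$, where $C$ is absolute.} The construction in [B] commutes with translations, so it applies to periodic functions.

\begin{lem}\label{weights}
There are constants $c\leq1\leq C$ such that the following holds with $\delta=c/\lambda$. For every $s\in[0,\tau)$ there is a classical solution $\varphi$ of (\ref{hj}) on $[s,s+2\delta]\cap[0,\tau]$, smooth in space, with $|D^2\varphi_t|\leq C\lambda$, and such that
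\begin{gather}
|\nabla\varphi_t(\gamma_t)-\dot\gamma_t|\leq C\lambda\eps\qquad\text{for }\gamma\in\Gamma,\label{w1}\\
\phi_t^--C\lambda d_t^2-C\lambda\eps^2\leq\varphi_t\leq\phi_t^--c\lambda d_t^2+C\lambda\eps^2 .\label{w2}
\end{gather}
\end{lem}

\begin{proof}
The function $x\mapsto\sup_z\{d_s(x+z)^2-2|z|^2\}$ is $4$-semiconvex and lies between $d_s^2$ and $2d_s^2$. The function $2d_s^2$ is $4$-semiconcave. Two applications of Ilmanen's lemma give $b$ and $w^0$ with
$$d_s^2\leq b\leq2d_s^2,\quad|D^2b|\leq C,\qquad\phi_s^+\leq w^0\leq\phi_s^-,\quad|D^2w^0|\leq C\lambda .$$
Let $w^1=w^0-\lambda b$. By (\ref{jet}), for $\gamma\in\Gamma$ both $w^0$ and $w^1$ have value $\phi_s^-(\gamma_s)$ and gradient $\dot\gamma_s$ at $\gamma_s$.

Given $w$ with $|D^2w|\leq C\lambda$, consider the Lax--Oleinik solution $\inf_{\gamma_t=x}\{w(\gamma_s)+\cL_{s,t}(\gamma)\}$. Its minimizers are the characteristics
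$$\ddot X_t=\nabla U_t(X_t),\qquad X_s(x)=x,\qquad\dot X_s(x)=\nabla w(x).$$
Since $|D^2U|\leq\lambda^2$, for $t-s\leq2c/\lambda$ and $c$ small, $X_t-\mathrm{id}$ is $\frac12$-Lipschitz and $\dot X_t$ is $C\lambda$-Lipschitz. So on this interval the solution is classical, and its gradient $\dot X_t\circ X_t^{-1}$ is $C\lambda$-Lipschitz. It is smooth in space if $w$ is.

Let $\phi^0$, $\phi^1$ and $\varphi$ be the solutions with initial data $w^0$, $w^1$ and $w^1*p_{\eps^2}$. The paths of $\Gamma$ are characteristics of $\phi^0$ and of $\phi^1$. So both have value $\phi_t^-(\gamma_t)$ and gradient $\dot\gamma_t$ at $\gamma_t$. A Taylor expansion at the nearest point $\gamma_t$, together with (\ref{jet}), gives $\phi^1_t\geq\phi_t^--C\lambda d_t^2$.

By monotonicity of the Lax--Oleinik formula, $\phi^0\leq\phi^-$. The difference $\phi^0-\phi^1$ is constant along the flow of $\frac12(\nabla\phi^0+\nabla\phi^1)$. On our interval this flow is $C$-Lipschitz, and it sends $\gamma_s$ to $\gamma_t$ for each $\gamma\in\Gamma$. As $\phi^0_s-\phi^1_s\geq\lambda d_s^2$, we get $\phi_t^0-\phi_t^1\geq c\lambda d_t^2$, after decreasing $c$ if necessary. Thus $\phi^1_t\leq\phi_t^--c\lambda d_t^2$.

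Finally, the Lax--Oleinik formula is a contraction for the uniform norm, so $|\varphi-\phi^1|\leq C\lambda\eps^2$. Interpolating with the Hessian bounds gives $|\nabla\varphi-\nabla\phi^1|\leq C\lambda\eps$. This proves (\ref{w1}) and (\ref{w2}).
\end{proof}

Let $\nu_t=p_{\eps^2}*\rho_t$, so that $U_t=g*\nu_t$, and let $F_t=F(\cdot,\nu_t)$. Since $\rho_t\leq C$, Parseval's identity gives
\begin{equation}\label{parseval}
0\leq\cE_\eps(\rho_t)-\cE(\nu_t)\leq C\eps^2,\qquad\iint g\,d(\rho_t-\nu_t)^{\otimes2}\leq C\eps^2 .
\end{equation}
The following differential inequality is our substitute for positivity.

\begin{lem}\label{convex}
Let $\varphi$ be given by Lemma \ref{weights}, and let $\chi\neq0$ belong to the domain of $H$. Set
$$u_t=E_{\varphi_t}T_t\chi,\qquad S_t=K/N+F_t,\qquad D(t)=\frac{\langle u_t,S_tu_t\rangle}{\|u_t\|^2}.$$
Then $D$ is continuous and $D+\eta\geq0$. In the interior of the time interval,
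$$\frac d{dt}\,\frac hN\log\|u_t\|=\cE(\nu_t)-D(t),\qquad D'(t)\leq C\lambda\,(D(t)+\eta).$$
\end{lem}

\begin{proof}
The curve $u$ does not vanish and is continuous in $H^2$. For $t>0$ it is of class $C^1$ in $H^2$, by analyticity of the semigroup. The bound $D+\eta\geq0$ follows from Lemma \ref{comm}.

Let $\Phi=\sum_i\varphi_t(x_i)$, and let $B=\nabla\Phi\cdot\nabla+\frac12\Delta\Phi$, which is an antisymmetric operator. Conjugating $K$ by $E_\varphi$ and using (\ref{hj}), we find
$$\partial_tu=-\frac Nh\big(S-\cE(\nu_t)\big)u-Bu .$$
This gives the first identity. It also gives
\begin{equation}\label{dprime}
D'=-\frac{2N}h\Big(\frac{\|Su\|^2}{\|u\|^2}-D^2\Big)+\frac{\langle u,(\partial_tF)u\rangle-2\re\langle Su,Bu\rangle}{\|u\|^2}.
\end{equation}
The first term is nonpositive, by the Cauchy--Schwarz inequality. For the second, integrations by parts give
\begin{align*}
-2\re\langle Ku,Bu\rangle&=-h^2\int D^2\Phi(\nabla u,\nabla\bar u)+\frac{h^2}4\int(\Delta^2\Phi)|u|^2\\
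&\leq C\lambda\langle u,Ku\rangle+Nh^2\|\Delta^2\varphi\|_\infty\|u\|^2,\\
-2\re\langle Fu,Bu\rangle&=\int(\nabla\Phi\cdot\nabla F)\,|u|^2 .
\end{align*}
These formulas hold for smooth $u$. They extend to $H^2$ by Hardy's inequality, because $|\nabla\Phi\cdot\nabla V|$ is bounded by a multiple of $\sum_{i<j}|x_i-x_j|^{-1}$.

Let $v=\nabla\varphi_t$. We have $\partial_t\nu+\dv(\nu v)=\dv\xi$, where
$$\xi(x)=\int p_{\eps^2}(x-\gamma_t)\,(v(x)-\dot\gamma_t)\,P(d\gamma).$$
By (\ref{w1}), $|v(x)-\dot\gamma_t|\leq C\lambda(|x-\gamma_t|+\eps)$. As $\rho_t\leq C$, this gives $|\xi|\leq C\lambda\eps$. Differentiating the definition of $F$,
\begin{align*}
(\partial_t+\nabla\Phi\cdot\nabla)F&=\frac12\iint_{y\neq z}(v(y)-v(z))\cdot\nabla g(y-z)\,d(\mu_x-\nu)^{\otimes2}-\int g*\dv\xi\;d(\mu_x-\nu)\\
&\leq C\lambda\,(F+CN^{-2/3})+C\lambda\eps ,
\end{align*}
by Lemma \ref{comm} and $\nabla g\in L^1$. Both $K$ and $F+CN^{-2/3}$ are nonnegative, and $h\to0$. Inserting these bounds in (\ref{dprime}) gives $D'\leq C\lambda(D+\eta)$ for $N$ large.
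\end{proof}

\subsection{The lower bound}

We state the lower bound for general events, since Section 3 concerns events that are not open in $\cP$.

\begin{defn}
A sequence of symmetric Borel sets $A_N\subset\T^N$ \emph{leaves room for} $\rho\in\cP$ if there are $a>0$ and configurations $y=y^N$ such that $\mu_y\to\rho$ and, for $N$ large,
$$|y_i-y_j|\geq3aN^{-1/3}\ \text{ for }i\neq j,\qquad\prod_i\big(y_i+B_{aN^{-1/3}}\big)\subset A_N .$$
\end{defn}

If $\rho$ has a bounded density and $a$ is small, there are configurations of distinct points, on a cubic grid of mesh $(3a+o(1))N^{-1/3}$, with $\mu_y\to\rho$. It suffices to put about $N\rho(Q)$ grid points in each cube $Q$ of a partition whose mesh tends to $0$ slowly. So if $O\subset\cP$ is open, the sets $\{\mu_x\in O\}$ leave room for every bounded density in $O$.

\begin{prop}\label{lower}
Let $m$ have a bounded density, and let $f\in C^\infty(\T)$. Assume that, for some $r_0>0$, the sets $A_N$ leave room for every bounded density $\rho$ with $W_\infty(\rho,m)\leq r_0$. Then
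$$\liminf\frac hN\log\|E_fT_\tau1_{A_N}\|\geq\Lambda(m,f).$$
\end{prop}

\begin{proof}
By Lemma \ref{reg}, $\rho_0$ is bounded and $W_\infty(\rho_0,m)\leq C\sigma$. We take $\sigma>0$ so small that $C\sigma\leq r_0$.

\medskip\noindent\emph{Step 1: the initial state.} Take $a$ and $y$ as in the definition, for $\rho_0$. Fix a smooth function supported in the unit ball of $\R^3$, rescale it to each of the disjoint balls $y_i+B_{aN^{-1/3}}$, and give all these orbitals the same spin. Let $\chi_0$ be their normalized Slater determinant. It is supported in $A_N$, and by (\ref{scaling}),
$$\frac1N\langle\chi_0,K\chi_0\rangle=O(h^2N^{2/3})\longrightarrow0 .$$
Uniformly on the support of $\chi_0$, we have $\mu_x\to\rho_0$. Since the points are separated, the pairs at distance less than $r$ contribute $O(r^2)$ to $V/N$, so also $V/N\to\cE(\rho_0)$. By (\ref{parseval}), it follows that
\begin{equation}\label{init}
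\langle\chi_0,S_0\chi_0\rangle\leq\eta\qquad\text{for $N$ large.}
\end{equation}

Let $w$ be the value at time $0$ of the weight of Lemma \ref{weights} with $s=0$, and put $\chi=E_{-w}\chi_0$. On the support of $\rho_0$ we have $d_0=0$, so $|w-\phi_0^\pm|\leq C\lambda\eps^2$ there. Therefore
\begin{equation}\label{norms}
\limsup\frac hN\log\|E_{\phi_0^-}\chi\|\leq C\lambda\eps^2,\qquad\limsup\frac hN\log\|\chi\|\leq-\int\phi_0^+\,d\rho_0+C\lambda\eps^2 .
\end{equation}

\medskip\noindent\emph{Step 2: comparison of weights.} For $\phi\in C(\T)$, define
$$\Theta_t(\phi)=\int_0^t\cE_\eps(\rho_s)\,ds-\frac hN\log\|E_\phi T_t\chi\| .$$
This measures the failure of the upper bound to be sharp. The functional $\Theta_t$ is nonincreasing, $1$-Lipschitz for the uniform norm, and concave by H\"older's inequality. By Lemma \ref{davies} and (\ref{norms}), $\Theta_t(\phi_t^-)\geq-\eta$ for all $t\in[0,\tau]$. Hence the function
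$$k\longmapsto\Theta_t(\phi_t^--k\lambda d_t^2)+\eta$$
is nonnegative, nondecreasing and concave on $[0,\infty)$. Let $\theta(t)$ be its value at $k=1$. Its value at $k=c\leq1$ is at least $c\,\theta(t)$, and its value at $k=C\geq1$ is at most $C\theta(t)$. By (\ref{w2}), every weight $\varphi$ of Lemma \ref{weights} satisfies
\begin{equation}\label{compare}
c\,\theta(t)-2\eta\leq\Theta_t(\varphi_t)\leq C\theta(t)
\end{equation}
on its interval of definition. Changing the weight thus costs only a constant factor.

\medskip\noindent\emph{Step 3: propagation.} Let $s$ be a multiple of $\delta$, let $\varphi$ be the corresponding weight, and let $D$ be as in Lemma \ref{convex}. Put $Y(t)=\Theta_t(\varphi_t)$ and $G=D+\eta$. Lemma \ref{convex} and (\ref{parseval}) give
$$G\geq0,\qquad G'\leq C\lambda G,\qquad|Y'-G|\leq2\eta .$$
As $\lambda\delta=c$, we have $G(t)\leq CG(t')$ whenever $t'\leq t$ lie in the interval of definition.

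For $s=0$ we have $u_0=\chi_0$. So $Y(0)=0$, and $G(0)\leq2\eta$ by (\ref{init}). Hence $Y\leq C\eta$, and (\ref{compare}) gives
\begin{equation}\label{first}
\theta(t)\leq C\eta\qquad\text{for }0\leq t\leq\delta .
\end{equation}
For general $s$ we have no information on $G(s)$, and we use the first half of the interval instead. For $t\in[s+\delta,s+2\delta]\cap[0,\tau]$,
$$\delta\,G(t)\leq C\int_s^{s+\delta}G\leq C\big(Y(s+\delta)-Y(s)+2\eta\delta\big).$$
By (\ref{compare}), $Y(s)\geq-2\eta$ and $Y(s+\delta)\leq C\theta(s+\delta)$. Integrating $Y'\leq G+2\eta$ from $s+\delta$ to $t$, and using (\ref{compare}) once more, we obtain
\begin{equation}\label{doubling}
\theta(t)\leq C\big(\theta(s+\delta)+\eta\big).
\end{equation}
We start from (\ref{first}) and apply (\ref{doubling}) at most $\tau/\delta=\tau\lambda/c$ times. For $N$ large, this yields
$$\theta(\tau)\leq e^{C\lambda}\eta\leq\sqrt\eps\,\exp\big(C\sqrt{\log(1/\eps)}\big)=:\zeta(\eps),$$
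and $\zeta(\eps)\to0$ as $\eps\to0$.

\medskip\noindent\emph{Step 4: conclusion.} By (\ref{gap}), $f=\phi_\tau^+\geq\phi_\tau^--\lambda d_\tau^2$, so $\Theta_\tau(f)\leq\theta(\tau)\leq\zeta(\eps)$. Since $\chi$ is supported in $A_N$, we have $\|E_fT_\tau1_{A_N}\|\geq\|E_fT_\tau\chi\|/\|\chi\|$. Using (\ref{norms}), and then (\ref{value}) and (\ref{dilate}),
\begin{align*}
\liminf\frac hN\log\|E_fT_\tau1_{A_N}\|&\geq\int_0^\tau\cE_\eps(\rho_t)\,dt+\int\phi_0^+\,d\rho_0-\zeta(\eps)-\eta\\
&\geq\Lambda(m,f)-C\sigma-\zeta(\eps)-\eta .
\end{align*}
Let $\eps\to0$, and then $\sigma\to0$.
\end{proof}

\subsection{End of the proof}

Let $f_0,f_1$ be smooth. We claim that
\begin{equation}\label{mgf}
\lim\frac hN\log\|E_{f_1}T_\tau E_{f_0}\|_{\HS}=\max_{m_0,m_1}\Big\{\int f_0\,dm_0+\int f_1\,dm_1-\mathcal C(m_0,m_1)\Big\}.
\end{equation}
The right side is $\sup_m\{\int f_0\,dm+\Lambda(m,f_1)\}$. For the upper bound, cover $\cP$ by finitely many of the neighborhoods of Proposition \ref{upper}, reduced so that $m\mapsto\int f_0\,dm$ is nearly constant on each of them.

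For the lower bound, Lemma \ref{action}(ii), applied with a small Gaussian vector, allows us to restrict the supremum to bounded densities $m$. Let $O$ be a small neighborhood of such an $m$. It contains a $W_\infty$ ball around $m$, so Proposition \ref{lower} applies to $A_N=\{\mu_x\in O\}$. As the Hilbert--Schmidt norm dominates the operator norm, the claim follows.

Both sides of (\ref{mgf}) are Lipschitz in $(f_0,f_1)$ for the uniform norm, so it holds for continuous functions. The choice $f_0=f_1=0$ gives $\frac hN\log Z\to0$. By (\ref{hsform}), the limiting logarithmic moment generating function of $(\mu_x,\mu_y)$ at speed $N/h$ is therefore the Legendre transform of $2\,\mathcal C$. It is finite, and it is Gateaux differentiable on $C(\T)^2$ because the maximizer in (\ref{mgf}) is unique.

We now apply [DZ, Corollary 4.6.14]: \emph{an exponentially tight sequence of laws on a locally convex Hausdorff space, whose limiting logarithmic moment generating function exists, is finite and is Gateaux differentiable, satisfies the large deviation principle with the Legendre transform of that function as its rate function.} Our space is that of pairs of signed measures with the weak topology. Exponential tightness holds since $\cP^2$ is compact. The rate function is $2\,\mathcal C$, because $\mathcal C$ is convex and lower semicontinuous. This proves Theorem \ref{main}. \qed

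\section{Large deviations for the charge in a ball}

\subsection{The result}

The rate function for the number of electrons in a ball is expressed through a problem with one degree of freedom, which describes a spherical shell of charge. For $y>0$, let
$$\cV(y)=\frac13\Big(\frac{y^2}2+\frac1y-\frac32\Big)=\frac{(y-1)^2(y+2)}{6y},$$
and let $\cV(0)=+\infty$. For $s\geq0$, set
$$\cS(s)=\min\Big\{\int_0^\tau\Big(\frac12\dot y_t^2+\cV(y_t)\Big)dt:\ y_0=s,\ y\geq0\Big\}.$$
The function $\cV$ is strictly convex, with minimum $\cV(1)=0$. So the minimizing path is unique, and a truncation shows that it stays between $s$ and $1$. The function $\cS$ is convex and satisfies $0\leq\cS\leq\tau\cV$. In particular it is nonincreasing on $[0,1]$ and nondecreasing on $[1,\infty)$.

We write $b(a)=\frac{4\pi}3a^3$ for the volume of a ball of radius $a$.

\begin{thm}\label{ball}
Let $\tau>0$ and assume (\ref{scaling}). Let $0<r<1/2$ and $0\leq a_0<1/2$, and let $k_N\geq0$ be integers with $k_N/N\to b(a_0)$. Then
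$$\lim\frac hN\log\mathbb P_N\big(\#\{i:x_i\in B_r\}=k_N\big)=-J,\qquad J=8\pi\Big|\int_{a_0}^ra^4\,\cS(r/a)\,da\Big| .$$
\end{thm}

Take $k_N=0$ and use the units (\ref{units}). For a ball of radius $R=rL$, at any density and any positive temperature, we obtain
$$\log\mathbb P(\text{the ball is empty})\sim-\mathsf k(\tau)\,\frac{n\,m_e\omega}{\hbar}\,R^5,\qquad\mathsf k(\tau)=8\pi\int_0^1a^4\,\cS(1/a)\,da .$$

\begin{rmq}
As $\tau\to0$, $\cS/\tau\to\cV$ and $\mathsf k(\tau)\sim4\pi\tau/45$. The exponent becomes $\frac{8\pi^2}{45}\beta n^2e^2R^5$. This is $\beta$ times the electrostatic energy of an empty ball screened by a surface charge, as in [JLM]. The exponent does not keep growing when the temperature is lowered. As $\tau\to\infty$, $\cS(s)$ increases to $|\int_1^s\sqrt{2\cV}|$, and $\mathsf k(\tau)$ increases to
$$\frac{8\pi}{5\sqrt3}\int_0^1a^2(1-a)\sqrt{1+2a}\,da=\frac{8\pi(27\sqrt3-8)}{1575\sqrt3}\approx0.357 .$$
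\end{rmq}

\subsection{An electrostatic estimate}

\begin{lem}\label{gauss}
Let $\rho\in\cP$. Let $R$ be a measurable function on $(0,1)$ whose law under Lebesgue measure is that of $\min(|x|,1/2)$ under $\rho$, and set
$$\mathcal G(R)=\int_0^{1/2}4\pi a^4\,\cV\big(R(b(a))/a\big)\,da .$$

(i) If $R$ is nondecreasing, then $\cE(\rho)\geq\mathcal G(R)$.

(ii) If $\rho-1$ is radial and supported in $B_{1/2}$, and $R=1/2$ on $(b(1/2),1)$, then $\cE(\rho)\leq\mathcal G(R)$.
\end{lem}

\begin{proof}
Let $Q(l)=\rho(B_l)$. We have $\cE(\rho)=\frac12\int|\nabla g*\rho|^2$. Gauss's theorem and the Cauchy--Schwarz inequality on each sphere give
$$\cE(\rho)\geq\int_0^{1/2}\frac{(Q(l)-b(l))^2}{8\pi l^2}\,dl ,$$
with equality in case (ii). For $l<1/2$, the set $\{R<l\}$ has measure $Q(l)$. Therefore
$$\frac12(Q(l)-b(l))^2\leq\int_0^1(q-b(l))\big(1_{R(q)<l}-1_{q<b(l)}\big)\,dq ,$$
with equality in case (i). The last integrand is nonnegative, and in case (ii) it vanishes for $q>b(1/2)$. For $q=b(a)$ with $a<1/2$, we compute
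$$\int_0^{1/2}\frac{q-b(l)}{4\pi l^2}\big(1_{R(q)<l}-1_{a<l}\big)\,dl=\frac13\int_a^{R(q)}\Big(l-\frac{a^3}{l^2}\Big)dl=a^2\,\cV(R(q)/a).$$
Integrating against $dq=4\pi a^2\,da$ proves both claims.
\end{proof}

\subsection{Proof of Theorem \ref{ball}}

We begin with the upper bound. For $\alpha>0$ and $N$ large, our event implies that $\mu_x$ lies in the closed set
$$\{m:\ m(B_r)\leq b(a_0)+\alpha,\ \ m(\bar B_r)\geq b(a_0)-\alpha\}.$$
By Corollary \ref{cor} and compactness, it is enough to show that $I(m)\geq J$ whenever $m(B_r)\leq b(a_0)\leq m(\bar B_r)$.

Let $P$ have finite action and initial law $m$. Let $R_t$ be the nondecreasing function on $(0,1)$ with the same law as $\min(|\gamma_t|,1/2)$. Monotone rearrangement is a contraction in $L^2$, so $t\mapsto R_t$ belongs to $H^1([0,\tau];L^2(0,1))$, and
$$\int_0^\tau\!\!\int_0^1|\partial_tR_t(q)|^2\,dq\,dt\leq\int\!\!\int_0^\tau|\dot\gamma_t|^2\,dt\,dP .$$
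We combine this with Lemma \ref{gauss}(i), and apply the definition of $\cS$ to each path $y_t=R_t(b(a))/a$. This gives
$$\cA(P)\geq\int_0^{1/2}4\pi a^4\,\cS\big(R_0(b(a))/a\big)\,da .$$
The constraint on $m$ implies that $R_0(b(a))\geq r$ for $a>a_0$, and $R_0(b(a))\leq r$ for $a<a_0$. Since $\cS$ is monotone on each side of $1$, the integrand is at least $4\pi a^4\cS(r/a)$ for $a$ between $a_0$ and $r$. Hence $2\cA(P)\geq J$.

We now turn to the lower bound. For small $\alpha>0$, let
$$\ell(a)=\min(a,r-\alpha)\ \text{ for }a<a_0,\qquad\ell(a)=\max(a,r+\alpha)\ \text{ for }a_0\leq a<1/2 .$$
Let $y^a$ be the minimizing path for $\cS(\ell(a)/a)$. To a point $x\in\T$ with $0<|x|=a<1/2$ we associate the path $t\mapsto y^a_t\,x$, and to the other points a constant path. Let $P$ be the law of this path when $x$ is uniform. All the motion takes place in a ball of radius less than $1/2$. By Lemma \ref{gauss}(ii),
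$$2\cA(P)\leq J_\alpha:=8\pi\int_0^{1/2}a^4\,\cS(\ell(a)/a)\,da .$$
By dominated convergence, $J_\alpha\to J$ as $\alpha\to0$.

Translate the paths by an independent vector, uniform in $B_{\alpha/2}$. The new initial law $m$ has a bounded density, and $I(m)\leq J_\alpha$ by Lemma \ref{action}(ii). It vanishes within distance $\alpha/2$ of $\partial B_r$, and $m(B_r)=b(a_0)$.

Let $A_N$ be the event of the theorem. We check that $A_N$ leaves room for every bounded density $\rho$ with $W_\infty(\rho,m)\leq\alpha/4$. Such a density vanishes near $\partial B_r$, and $\rho(B_r)=b(a_0)$. Take configurations converging to $\rho$ on a grid whose mesh is a small multiple of $N^{-1/3}$. They have $k_N+o(N)$ points in $B_r$, and $o(N)$ points within distance $\alpha/8$ of $\partial B_r$. If the multiple is small enough, each side of the sphere contains more than $N$ grid points at distance at least $\alpha/8$ from it. We can therefore move $o(N)$ points to free sites, so that exactly $k_N$ points lie in $B_r$ and all points are at distance at least $\alpha/8$ from $\partial B_r$. The resulting configurations have the required properties.

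Proposition \ref{lower} with $f=0$, formula (\ref{gibbs}) and $\frac hN\log Z\to0$ now give
$$\liminf\frac hN\log\mathbb P_N(A_N)\geq2\Lambda(m,0)=-I(m)\geq-J_\alpha .$$
Letting $\alpha\to0$ concludes the proof. \qed

\vspace{1cm}
\noindent\textbf{Bibliography}

\begin{itemize}
\item[{[A]}] A. G. Abanov, Hydrodynamics of correlated systems, in \textit{Applications of Random Matrices in Physics}, Springer, 2006.
\item[{[AK]}] A. G. Abanov and B. A. Khanikati, Emptiness formation in quantum fluids: a hydrodynamic solution, arXiv:2611.21581.
\item[{[AN]}] S. Agmon and L. Nirenberg, Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space, \textit{Comm. Pure Appl. Math.} 20 (1967).
\item[{[AS]}] S. Armstrong and S. Serfaty, Local laws and rigidity for Coulomb gases at any temperature, \textit{Ann. Probab.} 49 (2021).
\item[{[B]}] P. Bernard, Lasry--Lions regularization and a lemma of Ilmanen, \textit{Rend. Semin. Mat. Univ. Padova} 124 (2010).
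\item[{[C]}] P. Cardaliaguet, \textit{Notes on mean field games} (from P.-L. Lions' lectures at Coll\`ege de France), 2013.
\item[{[CGZ]}] D. Chafa\"i, N. Gozlan and P.-A. Zitt, First-order global asymptotics for confined particles with singular pair repulsion, \textit{Ann. Appl. Probab.} 24 (2014).
\item[{[D]}] E. B. Davies, Explicit constants for Gaussian upper bounds on heat kernels, \textit{Amer. J. Math.} 109 (1987).
\item[{[DM]}] M. Dalla Venezia and A. Martinez, Widths of highly excited shape resonances, arXiv:1603.06791.
\item[{[DZ]}] A. Dembo and O. Zeitouni, \textit{Large Deviations Techniques and Applications}, second edition, Springer, 1998.
\item[{[EKPV]}] L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, Hardy's uncertainty principle, convexity and Schr\"odinger evolutions, \textit{J. Eur. Math. Soc.} 10 (2008).
\item[{[GL]}] S. Ghosh and J. L. Lebowitz, Fluctuations, large deviations and rigidity in hyperuniform systems: a brief survey, arXiv:1608.07496.
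\item[{[GLM]}] G. Gallavotti, J. L. Lebowitz and V. Mastropietro, Large deviations in rarefied quantum gases, \textit{J. Stat. Phys.} 108 (2002).
\item[{[GP]}] F. Golse and T. Paul, Mean-field and classical limit for the $N$-body quantum dynamics with Coulomb interaction, \textit{Comm. Pure Appl. Math.} 75 (2022).
\item[{[HJJ]}] C. Hirsch, S. Jansen and P. Jung, Large deviations in the quantum quasi-1D jellium, arXiv:2009.14144.
\item[{[JJ]}] S. Jansen and P. Jung, Wigner crystallization in the quantum 1D jellium at all densities, \textit{Comm. Math. Phys.} 331 (2014).
\item[{[JLM]}] B. Jancovici, J. L. Lebowitz and G. Manificat, Large charge fluctuations in classical Coulomb systems, \textit{J. Stat. Phys.} 72 (1993), 773--787.
\item[{[L]}] G. Loeper, The reconstruction problem for the Euler--Poisson system in cosmology, \textit{Arch. Ration. Mech. Anal.} 179 (2006).
\item[{[LLS]}] J. L. Lebowitz, M. Lenci and H. Spohn, Large deviations for ideal quantum systems, \textit{J. Math. Phys.} 41 (2000).
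\item[{[M]}] J. N. Mather, Action minimizing invariant measures for positive definite Lagrangian systems, \textit{Math. Z.} 207 (1991).
\item[{[NRS]}] Q.-H. Nguyen, M. Rosenzweig and S. Serfaty, Mean-field limits of Riesz-type singular flows, \textit{Ars Inven. Anal.} (2022).
\item[{[S]}] S. Serfaty, Mean field limit for Coulomb-type flows (with an appendix by M. Duerinckx and S. Serfaty), \textit{Duke Math. J.} 169 (2020).
\item[{[Sh]}] T. Shirai, Large deviations for the fermion point process associated with the exponential kernel, \textit{J. Stat. Phys.} 123 (2006).
\item[{[T]}] E. Thoma, Overcrowding and separation estimates for the Coulomb gas, arXiv:2210.05902.
\item[{[WZ]}] Z. Wang and X. Zhao, Uniform partition-function estimates for Coulomb modulated energy at all positive temperatures, arXiv:2609.00867.
\end{itemize}

\end{document}
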